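\documentclass[a4paper,12pt]{article}
\usepackage{jheppub}

\begin{document}

\title{Bounding the Dimension-5 Seesaw Portal with Muon Detector Showers
and $Z$ Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
In the Dimension-5 Seesaw Portal, the Higgs can decay into two long-lived heavy
neutrinos, which decay into photons through a dipole operator. Non-pointing photon
searches limit this Higgs branching ratio to $2\%$ at best, and only within a
window of dipole couplings. We strengthen these constraints on both sides of the
window, for heavy neutrinos of similar mass. First, we show that a published limit
from showers in the CMS muon system can be carried over to the case where
radiative decays dominate. For a mass of $40$~GeV and a dipole coefficient below
$3.5\times10^{-5}\,$GeV$^{-1}$, the branching ratio must be under $1.4\%$, at least
three times below the previous bound at this mass. Second, we show that the OPAL
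search for two photons and missing energy constrains the dipole even for the
smallest mixing allowed by neutrino masses. For masses of $20$--$40$~GeV and
minimal mixing, it excludes coefficients above
$(0.7$--$1.1)\times10^{-4}\,$GeV$^{-1}$, for any Higgs branching ratio. Both
derivations are analytic, and each uses one stated assumption on the detector
response.}

\maketitle
\flushbottom

\section{Introduction}

Two sterile neutrinos are enough for the Seesaw mechanism to reproduce oscillation
data. If they weigh tens of GeV, their natural mixing with the active states is of
order $10^{-6}$, far too small to produce them at present colliders. Heavier new
physics can change this through two operators of dimension five. The
Anisimov-Graesser operator $\mathcal O_{N\phi}$~\cite{Anisimov,Graesser} opens the
decay $H\to N_4N_5$, and the dipole operator $\mathcal O_{NB}$~\cite{Aparici} opens
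$N_4\to\nu\gamma$ and $Z\to N_4N_5$.

The bounds we aim to improve are those of Duarte, Jones-P\'erez and
Manrique-Chavil~\cite{DJM}, who recast an ATLAS search for non-pointing
photons~\cite{ATLAS} with both operators present. They find sensitivity for masses
of $20$--$60$~GeV and $\alpha_{NB}/\Lambda$ between $4\times10^{-6}$ and
$2.2\times10^{-4}\,$GeV$^{-1}$. Their strongest limits anywhere in this region are
${\rm BR}(H\to N_4N_5)<2\%$ and $\alpha_{N\phi}/\Lambda<2\times10^{-5}\,$GeV$^{-1}$.

Each operator has also been studied alone. For $\mathcal O_{N\phi}$, Liu, Kulkarni
and Deppisch~\cite{LKD} recast the CMS search for showers in the endcap muon
detectors~\cite{CMS}, reaching branching ratios at the per mille level. They assume
no dipole and mixing with a single flavour.

For $\mathcal O_{NB}$, the authors of~\cite{Aparici} used the invisible $Z$ width
and single photons from $N_5\to N_4\gamma$, with $N_4$ leaving the detector. Single
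production at LEP gives no bound unless the mixing is enhanced~\cite{Delgado}.
Chun, Mandal and Padhan~\cite{Chun} considered $Z\to\gamma\gamma+$invisible, the
channel used below, and quote it as applicable for mixings above $10^{-4}$. Further
LEP bounds and HL-LHC projections are given in~\cite{Beltran}, and prospects for
reaching the Seesaw mixing at GeV masses in~\cite{Bertuzzo}.

In this work we obtain two constraints on the full model. The first rests on the
fact that the number of weak decays in a distant detector is set by the weak
partial width, which neutrino masses fix, and not by the weak branching ratio. This
lets us extend the limit of~\cite{LKD} to a realistic flavour structure and a
dominant dipole decay. The second rests on the fact that a dipole large enough to
make $N_4$ decay inside ATLAS can also produce it, and make it decay, inside a LEP
detector. This extends the diphoton bound to mixings a hundred times smaller than
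those quoted in~\cite{Chun}. We run no simulation: all numbers follow from the
formulae below and from published inputs.

Section~\ref{sec:model} collects the required widths. The CMS and LEP bounds are
derived in Sections~\ref{sec:cms} and~\ref{sec:lep}, and
Section~\ref{sec:conclusions} summarises their scope.

\section{Overview of the Model}
\label{sec:model}

We follow the conventions of~\cite{DJM}. The Seesaw Lagrangian with two sterile
states is supplemented by
\begin{equation}
\mathcal L_5=\frac{(\alpha_{N\phi})_{ss'}}{\Lambda}(\phi^\dagger\phi)\,
\bar\nu_{Rs}\nu^c_{Rs'}
+\frac{(\alpha_{NB})_{ss'}}{\Lambda}\,\bar\nu_{Rs}\sigma^{\mu\nu}\nu^c_{Rs'}
B_{\mu\nu}+h.c.
\end{equation}
Primes denote coefficients in the mass basis, and we write
\begin{equation}
\frac{(\alpha'_{NB})_{45}}{\Lambda}=d\,e^{i\varphi}~,\qquad
x=\frac{d}{10^{-5}\,{\rm GeV}^{-1}}~.
\end{equation}
We consider a compressed spectrum, $\Delta M=M_5-M_4\ll M_4\equiv M$, which
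in~\cite{DJM} is represented by the $\Delta M=1$~GeV benchmark.

The mixing enters through $\tilde m_h=M_h\sum_a|U_{ah}|^2$, with $a=e,\mu,\tau$.
For normal ordering, the Casas-Ibarra parametrization~\cite{CI} gives
\begin{equation}
\tilde m_4=m_2|\cos z|^2+m_3|\sin z|^2~,\qquad
\tilde m_5=m_2|\sin z|^2+m_3|\cos z|^2~,
\end{equation}
where $z$ is complex, $m_2=8.6$~meV and $m_3=50$~meV~\cite{NuFit}. Both
$\tilde m_h$ lie between $m_2C$ and $m_3C$, with $C=|\cos z|^2+|\sin z|^2\geq1$.
Hence
\begin{equation}
\label{eq:floor}
\tilde m_h\geq8.6~{\rm meV}~,\qquad
\frac{\tilde m_h}{\tilde m_{h'}}\leq\frac{50}{8.6}~.
\end{equation}
These inequalities also hold for inverted ordering, where the two non-zero masses
are close to $50$~meV. By \emph{minimal mixing} we mean normal ordering with $z=0$.

\subsection{Production and Decay Channels}

For a real coupling, the Higgs partial width is~\cite{Graesser,DJM}
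\begin{equation}
\label{eq:higgs}
\Gamma(H\to N_4N_5)=\frac{v^2m_H}{2\pi}
\left|\frac{(\alpha'_{N\phi})_{45}}{\Lambda}\right|^2
\left(1-\frac{(M_4+M_5)^2}{m_H^2}\right)^{3/2},
\end{equation}
up to terms of order $\Delta M^2/m_H^2$.

Since the dipole involves the hypercharge field, it also couples the pair to the
$Z$. Up to a phase, the amplitude is
$4s_Wd\,q_\mu\epsilon_\nu\,\bar u\,\sigma^{\mu\nu}
(i\sin\varphi-\gamma_5\cos\varphi)\,v$. Its square, summed over all spins, is
\begin{equation}
32\,s_W^2d^2m_Z^2\left[(m_Z^2-4M^2)\cos^2\varphi
+(m_Z^2+8M^2)\sin^2\varphi\right].
\end{equation}
We multiply by $\beta/(48\pi m_Z)$, with $\beta^2=1-4M^2/m_Z^2$, and recover the
width of~\cite{Aparici}:
\begin{equation}
\label{eq:zwidth}
\Gamma(Z\to N_4N_5)=\frac{2s_W^2}{3\pi}\,d^2m_Z^3\,f~,\qquad
f=\beta^3\cos^2\varphi+\beta(3-2\beta^2)\sin^2\varphi~.
\end{equation}
Note that $f\geq\beta^3$, so a real coupling gives the lowest rate. With
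$s_W^2=0.231$, $m_Z=91.19$~GeV and $\Gamma_Z=2.495$~GeV,
\begin{equation}
\label{eq:zbr}
{\rm BR}(Z\to N_4N_5)=1.49\times10^{-6}\,x^2f~.
\end{equation}

The transition $N_5\to N_4\gamma$ has width
$(16/\pi)c_W^2d^2\Delta M^3$~\cite{Aparici}, or a decay length of
$0.5\,\mu{\rm m}\times x^{-2}\,({\rm GeV}/\Delta M)^3$. Unless stated otherwise we
take it as prompt, so both production modes give two $N_4$ and a soft photon.

The radiative width of $N_4$ is
$(2/\pi)c_W^2M^3\sum_\ell|(\alpha'_{NB})_{\ell4}/\Lambda|^2$~\cite{Aparici}. As
$\alpha_{NB}$ is antisymmetric, the sum equals $d^2\tilde m_5/M_5$, and so involves
the mixing of the \emph{other} heavy state. Writing widths as inverse lengths,
\begin{equation}
\label{eq:ggamma}
\Gamma_\gamma=\frac{2}{\pi}c_W^2d^2M^2\tilde m_5
=\frac{x^2}{50.4~{\rm m}}\left(\frac{M}{40~{\rm GeV}}\right)^2
\frac{\tilde m_5}{50~{\rm meV}}~.
\end{equation}
The weak width is a sum $\Gamma_w=\sum_a\Gamma_a$, with
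$\Gamma_a\propto|U_{a4}|^2$. We normalize it as in Eq.~(1) of~\cite{LKD}:
\begin{equation}
\label{eq:gweak}
\Gamma_w=\frac{\kappa}{3~{\rm m}}\left(\frac{M}{40~{\rm GeV}}\right)^4
\frac{\tilde m_4}{40~{\rm meV}}~.
\end{equation}
Here $\kappa$ describes the gauge boson propagators and equals one at $40$~GeV. It
grows with $M$, but no faster than $(1-M^2/m_W^2)^{-2}$, so $\kappa<1.16$ up to
$44$~GeV. Decays through a virtual photon add a few percent of
$\Gamma_\gamma$~\cite{Delgado}, so we take the total width as
\begin{equation}
\label{eq:gtot}
\Gamma=1.05\,\Gamma_\gamma+\Gamma_w~.
\end{equation}
As a check, minimal mixing and $x=1$ give $\Gamma_\gamma=\Gamma_w$ at
$M\simeq21$~GeV. The full calculation in~\cite{Delgado}, whose model is the one used
in~\cite{DJM}, finds this crossing at about $20$~GeV.

\section{Bounds from Muon Detector Showers}
\label{sec:cms}

The CMS search~\cite{CMS} used $137$~fb$^{-1}$ at $\sqrt s=13$~TeV. It requires one
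large cluster of hits in the endcap muon detectors, isolated from jets and muons
and aligned with a missing transverse momentum above $200$~GeV. Events must also
have a jet and no hard isolated lepton. Three events were seen, with $2.0\pm1.0$
expected.

\subsection{Reference Limit}

The recast in~\cite{LKD} treats $H\to NN$ for a Majorana neutrino that decays only
through a mixing $V_0$ with either $\nu_e$ or $\nu_\tau$. Its benchmark has a
scalar mixing $\sin\vartheta=0.24$ and a singlet vacuum expectation value
$v_\Phi=3.75$~TeV. For both flavours, this is excluded at $95\%$ CL in a region
around $M=40$~GeV and $|V_0|^2=10^{-12}$, where the width is
$\Gamma_0=(3~{\rm m})^{-1}$. By Eq.~(4) of~\cite{LKD}, the excluded rate
corresponds, for Standard Model Higgs production, to the branching ratio
\begin{equation}
\label{eq:anchor}
B_0=\frac{\sin^2\vartheta}{16\pi}\frac{M^2}{v_\Phi^2}
\frac{m_H}{\Gamma_H^{\rm SM}}\left(1-\frac{4M^2}{m_H^2}\right)^{3/2}
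=1.8\times10^{-3}~,
\end{equation}
with $\Gamma_H^{\rm SM}=4.1$~MeV. At its most sensitive point that analysis reaches
$\sin\vartheta=0.17$, which is half this rate. We use the weaker value.

\subsection{Event Yield}

Our model and the reference model have the same production kinematics, up to
corrections of order $\Delta M/M$. A weak decay through a given flavour is also the
same process in both. We can therefore compare the two yields without knowing the
shower efficiency. Separating the decay law from the detector response in this way
is standard, see for instance~\cite{Clarke}.

Let $\Phi$ denote the production kinematics, with normalized measure $d\Phi$. Let
$w_j(\Phi,t)\geq0$ be the probability that a decay in channel $j$ at proper time
$t$ leaves an accepted cluster. Let $E(\Phi,t)$ be the probability that the event
then passes the remaining cuts, averaged over the fate of the second heavy
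neutrino. Neglecting the rare events with two accepted clusters, the yields per
unit Higgs branching ratio are
\begin{align}
Y&=2\mathcal L\sigma_H\sum_j\int d\Phi\int_0^\infty dt\;
\Gamma_j\,e^{-\Gamma t}\,w_j\,E~,\label{eq:yield}\\
Y_a^0&=2\mathcal L\sigma_H\int d\Phi\int_0^\infty dt\;
\Gamma_0\,e^{-\Gamma_0t}\,w_a\,E_a^0~,\qquad a=e,\tau~,
\end{align}
for our model and for the two reference models, respectively.

We make one assumption on the detector response:
\begin{quote}
\textbf{(A)} For $\Gamma\leq\Gamma_0$, the second heavy neutrino does not spoil the
event more often than in the reference models: $E\geq E_a^0$.
\end{quote}
The second neutrino spoils an event mainly by decaying before it leaves the
calorimeters, which lowers the missing momentum or triggers a veto. For
$\Gamma\leq\Gamma_0$ such early decays are no more frequent in our model. Moreover,
an early $\nu\gamma$ decay has no charged lepton, and leaves on average half of the
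energy invisible, which is more than a weak decay does.

Now take $\Gamma\leq\Gamma_0$. All terms in Eq.~\eqref{eq:yield} are non-negative,
so we may keep only $j=e,\tau$. Using $e^{-\Gamma t}\geq e^{-\Gamma_0t}$,
assumption (A) and $\Gamma_a/\Gamma_0=|U_{a4}|^2/|V_0|^2$, we obtain
\begin{equation}
Y\geq\frac{|U_{e4}|^2\,Y_e^0+|U_{\tau4}|^2\,Y_\tau^0}{|V_0|^2}~.
\end{equation}
The reference exclusion means that $B_0Y_a^0\geq s^{up}$ for both flavours, where
$s^{up}$ is the upper limit on signal events. An allowed point of our model must
have ${\rm BR}\times Y<s^{up}$. Therefore
\begin{equation}
\label{eq:transfer}
{\rm BR}(H\to N_4N_5)<B_0\,\frac{|V_0|^2}{|U_{e4}|^2+|U_{\tau4}|^2}
\qquad\text{whenever}\quad\Gamma\leq\Gamma_0~.
\end{equation}
The dipole enters only through the condition on $\Gamma$. The relation holds at any
mass, for any excluded reference point $(V_0,B_0)$.

One can also drop (A) and discard all events in which the second neutrino decays
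before leaving the calorimeters. The argument applies to the remaining events,
since its survival probability is at least that of the reference model. If the
discarded events are a fraction $\xi$ of the reference signal, the bound weakens by
$1/(1-\xi)$. For orientation, a reference neutrino with $p_T=100$~GeV decays within
a radius of $3$~m with probability $1-e^{-0.4}=0.33$. A loss of this size is
smaller than the factor of two that we gave up in choosing $B_0$.

\subsection{Results}

For minimal mixing,
$|U_{e4}|^2+|U_{\tau4}|^2=(1-|U_{\mu2}|^2)\,m_2/M$. With
$|U_{\mu2}|^2\simeq0.40$~\cite{NuFit} and $M=40$~GeV, this is
$1.29\times10^{-13}$. By Eqs.~\eqref{eq:ggamma}--\eqref{eq:gtot}, the condition
$\Gamma\leq\Gamma_0$ reads $0.0208\,x^2+0.072\leq0.333$, which holds for
$x\leq3.5$. Thus, at $95\%$ CL,
\begin{equation}
\label{eq:main}
{\rm BR}(H\to N_4N_5)<1.4\%~,\qquad
\left|\frac{(\alpha'_{N\phi})_{45}}{\Lambda}\right|<1.1\times10^{-5}~{\rm GeV}^{-1}~,
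\end{equation}
for $M=40$~GeV and $d\leq3.5\times10^{-5}\,$GeV$^{-1}$. The second bound follows
from Eq.~\eqref{eq:higgs}, which for $\Delta M=1$~GeV gives a width of
$5.3\times10^5\,{\rm GeV}^3\times|(\alpha'_{N\phi})_{45}/\Lambda|^2$.

At the upper end of this range, $74\%$ of the $N_4$ decay into $\nu\gamma$. At the
lower end we only need $N_5$ to decay promptly, which for $\Delta M=1$~GeV is true
down to $d\sim10^{-7}\,$GeV$^{-1}$. This is a factor of forty below the window
of~\cite{DJM}.

Both limits in Eq.~\eqref{eq:main} are stronger than the best ones
of~\cite{DJM} over its whole parameter space. The gain at equal mass is larger.
Since the limit on the coefficient in~\cite{DJM} is nowhere below about
$2\times10^{-5}\,$GeV$^{-1}$, Eq.~\eqref{eq:higgs} shows that its limit on the
branching ratio at $40$~GeV cannot be below about $5\%$.\footnote{The limits
of~\cite{DJM} can themselves be tightened slightly. The quantity called $\alpha$
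there is already the CL$_s$ ratio, and need not be divided by $1-\alpha_b$. For
$n=4$ and $b=4.1$, solving $\alpha=0.05$ gives $s^{up}=5.84$ instead of $6.8$. With
the background uncertainty neglected, as it is there, all branching ratio limits
fall by $14\%$. Eq.~\eqref{eq:main} remains the stronger result, by a factor of
three at $40$~GeV.}

Raising $|U_{\mu2}|^2$ to $0.5$ would change our $1.4\%$ into $1.7\%$. Using the
optimum of~\cite{LKD} instead of Eq.~\eqref{eq:anchor} would give $0.7\%$. We do
not claim the latter figure, because that optimum coincides only approximately with
our reference point.

\section{Bounds from Diphoton Searches at the $Z$ Pole}
\label{sec:lep}

For larger $d$, the dipole itself becomes an efficient source of heavy neutrinos,
and $Z\to N_4N_5$ leads to two hard photons with missing energy. OPAL searched for
this final state in $43$~pb$^{-1}$ and found no candidate with
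$m_{\gamma\gamma}>5$~GeV~\cite{OPAL}. For a benchmark with $m_{\gamma\gamma}$ near
$60$~GeV, this gives
${\rm BR}(Z\to\nu\bar\nu\gamma\gamma)<3.1\times10^{-6}$ at $95\%$
CL~\cite{OPAL,PDG}. We now derive a lower bound on our signal for
$20\leq M\leq44$~GeV.

\subsection{Decay Probability}

We count only decays within a sphere of radius $R=1$~m around the interaction
point, well inside the tracking volume. The two $N_4$ move back to back with speed
$\beta$ and Lorentz factor $\gamma=m_Z/2M$. Each decays radiatively within the
sphere with probability
\begin{equation}
\label{eq:p}
p=\frac{\Gamma_\gamma}{\Gamma}\left(1-e^{-\Gamma T}\right)~,\qquad
T=\frac{R}{\beta\gamma}~,
\end{equation}
independently of all angles. This probability increases with $d$ and decreases with
$\Gamma_w$. We therefore overestimate the latter by setting $\kappa=1.4$, which
also covers the rounding in Eq.~\eqref{eq:gweak}.

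Neutrino masses put a floor under $p$ that does not depend on the mixing. To show
this, we allow the $N_5\to N_4$ transition to happen at any time, or not at all,
and condition on that time. We only require $\Delta M\gg\Gamma$, so that the two
states do not interfere. The rates then depend on the proper time $t$. Let
$\Gamma_\gamma^*$ and $\Gamma^*$ be the widths for
$(\tilde m_4,\tilde m_5)=(50,\,8.6)$~meV, and let $r=\Gamma^*/\Gamma_\gamma^*$. By
Eq.~\eqref{eq:floor}, both states satisfy $\Gamma_\gamma(t)\geq\Gamma_\gamma^*$ and
$\Gamma(t)\leq r\,\Gamma_\gamma(t)$, where $\Gamma(t)$ excludes the transition.
With $G(t)=\int_0^t\Gamma_\gamma\,dt'$,
\begin{equation}
\label{eq:pmin}
p=\int_0^T dt\,\Gamma_\gamma(t)\,e^{-\int_0^t\Gamma\,dt'}
\geq\int_0^{G(T)}dG\,e^{-rG}
\geq\frac{\Gamma_\gamma^*}{\Gamma^*}\left(1-e^{-\Gamma^*T}\right).
\end{equation}
Evaluating Eq.~\eqref{eq:p} at this single point thus gives a bound valid for every
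$z$ and for both orderings.

\subsection{Event Selection}

We define a fiducial region by $|\cos\theta|<0.9$ for both photons,
$m_{\gamma\gamma}>m_0=5$~GeV, and a transverse momentum of the pair above
$p_0=5$~GeV. The photon energies are automatically above
$m_Z(1-\beta)/4>2.3$~GeV. We bound in turn the probability of failing each cut.

At tree level, the radiative decay of a Majorana fermion is isotropic whatever its
polarization~\cite{BGK}. The rest-frame photon directions $\vec u_1$ and $\vec u_2$
are therefore independent and uniformly distributed.

\paragraph{Polar angle.} The $Z$ has spin projection $\pm1$ along the beam. The
distribution of either photon in $\cos\theta$ is then a mixture of
$\frac38(1\pm\cos\theta)^2$ and $\frac34\sin^2\theta$. The former has the larger
weight near the beam, so
\begin{equation}
P(|\cos\theta|>0.9)\leq\frac34\int_{0.9}^1(1+c^2)\,dc<0.143~.
\end{equation}

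\paragraph{Invariant mass.} Let $y=2\,{\rm artanh}\,\beta$ be the relative rapidity
of the two parents. In the rest frame of the second parent, the energy $\omega$ of
the first photon is uniform between $Me^{-y}/2$ and $Me^{y}/2$. At fixed $\omega$,
$m_{\gamma\gamma}^2$ is uniform between $0$ and $2M\omega$. Since
$M^2\sinh y=\beta m_Z^2/2$ and $\beta<0.9$,
\begin{equation}
P(m_{\gamma\gamma}<m_0)\leq\left\langle\frac{m_0^2}{2M\omega}\right\rangle
=\frac{m_0^2\,y}{M^2\sinh y}
=\frac{4m_0^2}{m_Z^2}\,\frac{{\rm artanh}\,\beta}{\beta}<0.020~.
\end{equation}

\paragraph{Transverse momentum.} If the parents move along $\pm\hat n$, the photon
momenta are $\frac M2(S\vec u_i\pm\beta\gamma\,\hat n)$, with
$S=1+(\gamma-1)\hat n\hat n^T$. Their sum is $\frac M2S\vec w$, where
$\vec w=\vec u_1+\vec u_2$. The vector $\vec w$ is isotropic and $|\vec w|^2$ is
uniform on $[0,4]$, so its density is $1/(8\pi|\vec w|)$ for $|\vec w|\leq2$.
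Because $S^{-1}$ does not increase lengths, failing the cut puts $\vec w$ within a
distance $\rho=2p_0/M\leq1/2$ of the line along $S^{-1}\hat z$. Integrating the
density over this cylinder, and using ${\rm arccosh}\,u\leq\ln2u$,
\begin{equation}
P(p_T^{\gamma\gamma}<p_0)\leq\int_0^\rho\frac b2\,{\rm arccosh}\frac2b\,db
\leq\frac{\rho^2}{4}\left(\ln\frac4\rho+\frac12\right)<0.162~.
\end{equation}

Adding all losses, the acceptance satisfies
\begin{equation}
\label{eq:acc}
A>1-2\times0.143-0.020-0.162>\frac12~,
\end{equation}
for every mass in our range and every phase $\varphi$.

\subsection{Statistical Analysis}

With no observed events, the $95\%$ CL limit is $s^{up}=3.0$. The published
branching ratio limit then fixes the number of $Z$ decays times the overall
efficiency for the OPAL benchmark, $N_Z\,\epsilon_0=3.0/(3.1\times10^{-6})$. We
have not reproduced the OPAL selection, and instead assume the following:
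\begin{quote}
\textbf{(B)} Events inside our fiducial region are selected with an efficiency of
at least $\epsilon_0$. In particular, neither the displacement nor the soft photon
from $N_5\to N_4\gamma$ lowers the efficiency below this value.
\end{quote}
Since $\epsilon_0$ already includes the geometric losses of the benchmark, applying
Eq.~\eqref{eq:acc} on top of it counts such losses twice, which leaves some margin.
The soft photon has an energy below $4.4\,\Delta M$. This is harmless for
splittings of a few tens of MeV or less. For $\Delta M=1$~GeV, (B) requires the
selection to tolerate up to a few GeV of extra energy, which we have not verified.

The signal is $s\geq N_Z\,\epsilon_0\,{\rm BR}(Z\to N_4N_5)\,A\,p^2$. From
Eqs.~\eqref{eq:zbr} and~\eqref{eq:acc}, a point is excluded if
\begin{equation}
\label{eq:lep}
x\,p\,\sqrt f>\sqrt{\frac{2\times3.1}{1.49}}=2.04~.
\end{equation}
The left-hand side increases with $x$, so this defines an upper limit $x_{\max}$.
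If the efficiency were lower than assumed by a factor $\epsilon<1$, the same
monotonicity shows that $x_{\max}$ would rise by at most $\epsilon^{-1/2}$. For
$\Gamma T\ll1$ the signal grows as $x^6$, and the rise is only $\epsilon^{-1/6}$.

\subsection{Results}

\begin{table}[tbp]
\centering
\begin{tabular}{c|cc|cc|c|c|c}
\hline
 & & & \multicolumn{4}{c|}{Minimal mixing} & Any mixing\\
$M$ & & & \multicolumn{2}{c|}{any $\varphi$} & $\varphi=\pi/2$ &
$R=0.25$~m & any $\varphi$\\
(GeV) & $\beta\gamma$ & $\beta^3$ & $x_{\max}$ & $p$ & $x_{\max}$ & $x_{\max}$ &
$x_{\max}$\\
\hline
20 & 2.049 & 0.726 & 10.5 & 0.23 & 9.5 & 17 & 19\\
25 & 1.525 & 0.585 & 8.7 & 0.32 & 7.4 & 14 & 16\\
30 & 1.145 & 0.427 & 7.6 & 0.42 & 6.0 & 12 & 14\\
35 & 0.835 & 0.263 & 7.1 & 0.57 & 5.0 & 11 & 13\\
40 & 0.547 & 0.111 & 7.7 & 0.80 & 4.3 & 11 & 14\\
44 & 0.272 & 0.018 & 16.4 & 0.93 & 4.0 & 17 & 23\\
\hline
\end{tabular}
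\caption{Upper limits on $|\alpha_{NB}|/\Lambda$ from Eq.~\eqref{eq:lep}, in units
of $10^{-5}\,$GeV$^{-1}$ and rounded upwards. We take $R=1$~m and $f=\beta^3$
unless indicated. The last column uses Eq.~\eqref{eq:pmin}. The region studied
in~\cite{DJM} extends to $x=22$.}
\label{tab:lep}
\end{table}

The limits are listed in Table~\ref{tab:lep}. For minimal mixing and masses of
$20$--$40$~GeV, they range from $0.7$ to $1.1\times10^{-4}\,$GeV$^{-1}$, for any
phase. Above these values, where~\cite{DJM} limits the Higgs branching ratio, the
model is excluded for every $\alpha_{N\phi}$, including zero. As an example,
$M=30$~GeV and $d=1.5\times10^{-4}\,$GeV$^{-1}$ give $c\tau\simeq0.4$~m, a typical
target for non-pointing photon searches. Here $p=0.85$, and our lower bound on the
OPAL signal is about $50$ events, against none observed.

The $R=0.25$~m column tests how much we rely on displaced photons. The calorimeter
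is more than $2$~m away, so these photons point back to the interaction point
within about $7^\circ$. Their delay is at most $(1+1/\beta)R/c$, which does not
exceed about $4$~ns. Even so, every limit stays inside the window of~\cite{DJM}.

The last column shows that no choice of mixing or ordering evades the bound. This
does not contradict~\cite{Delgado}, since the single production considered there is
suppressed by the mixing, while pair production is not.

The inclusive $Z$ widths are less constraining. Allowing $5$~MeV of extra total
width in Eq.~\eqref{eq:zwidth} gives $x<37/\sqrt f$, at least four times weaker
than the first column of limits. The invisible width does not apply at such
couplings, because the $N_4$ then decay inside the detector.

Finally, these limits treat the dipole as a contact interaction at $q^2=m_Z^2$. If
it arises from loops of charged particles with mass $m_E$ near $100$~GeV,
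corrections of order $m_Z^2/4m_E^2$ should be included.

\section{Conclusions}
\label{sec:conclusions}

We have derived two constraints on the Dimension-5 Seesaw Portal with a compressed
heavy spectrum, using existing data.

At small and moderate dipole couplings, the weak decays required by neutrino masses
remain visible in the CMS muon system, even when most heavy neutrinos decay into
photons. Under assumption (A), for minimal mixing, $M_4=40$~GeV and
$\alpha_{NB}/\Lambda\leq3.5\times10^{-5}\,$GeV$^{-1}$, we find
${\rm BR}(H\to N_4N_5)<1.4\%$ and
$\alpha_{N\phi}/\Lambda<1.1\times10^{-5}\,$GeV$^{-1}$. The best published limits
with both operators present were $2\%$ and $2\times10^{-5}\,$GeV$^{-1}$. Our result
inherits the accuracy of the recast in~\cite{LKD}, and does not improve on it in
the single-flavour case without a dipole.

At large couplings, LEP would have seen the heavy neutrinos in $Z$ decays. Under
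assumption (B), for masses of $20$--$40$~GeV and minimal mixing, this excludes
$\alpha_{NB}/\Lambda$ above $(0.7$--$1.1)\times10^{-4}\,$GeV$^{-1}$, whatever the
Higgs branching ratio. For arbitrary mixing the limit is
$(1.3$--$1.9)\times10^{-4}\,$GeV$^{-1}$.

We have evaluated Eq.~\eqref{eq:transfer} at one mass only, and have not treated
large splittings such as $\Delta M=15$~GeV. For those splittings, for masses above
$44$~GeV, and for couplings between our two regions, we obtain no numerical
improvement on~\cite{DJM} beyond the small statistical correction noted in
Section~\ref{sec:cms}. Including the showers produced by $N_4\to\nu\gamma$ inside
the muon system, which we discarded, can only increase the CMS signal.

\begin{thebibliography}{99}

\bibitem{Anisimov}
A.~Anisimov, ``Majorana Dark Matter,'' arXiv:hep-ph/0612024.

\bibitem{Graesser}
M.~L.~Graesser, ``Broadening the Higgs boson with right-handed neutrinos and a
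higher dimension operator at the electroweak scale,'' Phys. Rev. D {\bf 76} (2007)
075006, arXiv:0704.0438.

\bibitem{Aparici}
A.~Aparici, K.~Kim, A.~Santamaria and J.~Wudka, ``Right-handed neutrino magnetic
moments,'' Phys. Rev. D {\bf 80} (2009) 013010, arXiv:0904.3244.

\bibitem{DJM}
L.~Duarte, J.~Jones-P\'erez and C.~Manrique-Chavil, ``Bounding the Dimension-5
Seesaw Portal with Non-Pointing Photon Searches,'' arXiv:2311.17989.

\bibitem{ATLAS}
ATLAS Collaboration, ``Search for displaced photons produced in exotic decays of
the Higgs boson using 13 TeV $pp$ collisions with the ATLAS detector,'' Phys. Rev.
D {\bf 108} (2023) 032016, arXiv:2209.01029.

\bibitem{LKD}
W.~Liu, S.~Kulkarni and F.~F.~Deppisch, ``Revealing the Origin of Neutrino Masses
through Displaced Shower Searches in the CMS Muon System,'' arXiv:2407.20676.

\bibitem{CMS}
CMS Collaboration, ``Search for long-lived particles decaying in the CMS endcap
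muon detectors in proton-proton collisions at $\sqrt s=13$ TeV,'' Phys. Rev. Lett.
{\bf 127} (2021) 261804, arXiv:2107.04838.

\bibitem{Delgado}
F.~Delgado, L.~Duarte, J.~Jones-P\'erez, C.~Manrique-Chavil and S.~Pe\~na,
``Assessment of the dimension-5 seesaw portal and impact of exotic Higgs decays on
non-pointing photon searches,'' JHEP {\bf 09} (2022) 079, arXiv:2205.13550.

\bibitem{Chun}
E.~J.~Chun, S.~Mandal and R.~Padhan, ``Collider imprints of right handed neutrino
magnetic moment operator,'' arXiv:2401.05174.

\bibitem{Beltran}
R.~Beltr\'an, P.~D.~Bolton, F.~F.~Deppisch, C.~Hati and M.~Hirsch, ``Probing Heavy
Neutrino Magnetic Moments at the LHC using Long-Lived Particle Searches,''
arXiv:2405.08877.

\bibitem{Bertuzzo}
E.~Bertuzzo, M.~Frigerio and S.~Urrea, ``Light on GeV-scale seesaw,''
arXiv:2611.30780.

\bibitem{CI}
J.~A.~Casas and A.~Ibarra, ``Oscillating neutrinos and $\mu\to e,\gamma$,'' Nucl.
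Phys. B {\bf 618} (2001) 171, arXiv:hep-ph/0103065.

\bibitem{NuFit}
I.~Esteban {\it et al.}, ``NuFit-6.0: updated global analysis of three-flavor
neutrino oscillations,'' arXiv:2410.05380.

\bibitem{Clarke}
J.~D.~Clarke, ``Constraining portals with displaced Higgs decay searches at the
LHC,'' arXiv:1505.00063.

\bibitem{OPAL}
OPAL Collaboration, P.~D.~Acton {\it et al.}, ``Search for anomalous production of
high mass photon pairs in $e^+e^-$ collisions at LEP,'' Phys. Lett. B {\bf 311}
(1993) 391.

\bibitem{PDG}
Particle Data Group, R.~L.~Workman {\it et al.}, ``Review of Particle Physics,''
PTEP {\bf 2022} (2022) 083C01.

\bibitem{BGK}
A.~B.~Balantekin, A.~de~Gouv\^ea and B.~Kayser, ``Addressing the Majorana vs. Dirac
Question with Neutrino Decays,'' Phys. Lett. B {\bf 789} (2019) 488,
arXiv:1808.10518.

\end{thebibliography}

\end{document}
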